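\documentclass[aps,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\BR}{\text{BR}}

\begin{document}

\title{Large $Z\to\mu\tau$ with Vanishing Flavor-Violating $\tau$ Decays in a One-Loop Induced Neutrino Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable neutrino mass model in which $Z\to\mu\tau$ is large while flavor-violating $\tau$ decays are absent at one loop, up to terms of relative order $m_\tau^2/m_Z^2$ in the amplitude. It adds an inert triplet and a charged singlet scalar to the vector-like lepton model of Chiang, Okada and Senaha. For a particular pattern of masses and couplings, the new fields interact with charged leptons and photons through a discrete symmetry under which $\tau$ is odd. The $\tau\mu\gamma$ vertex and the $\tau\to3\mu$ boxes then vanish identically, and the $\tau\mu Z$ vertex vanishes at zero momentum transfer. Points consistent with precision data give $\BR(Z\to\mu\tau)=(1$--$3)\times10^{-7}$, above the single-operator indirect bound of $4.3\times10^{-8}$, with one-loop flavor-violating $\tau$ branching ratios of order $10^{-14}$ or less. At these points the pattern has to be maintained against higher orders at the percent level. We also show that the original model cannot produce such a hierarchy.
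\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations and dark matter (DM) both call for fields beyond the standard model (SM). Radiative seesaw models~\cite{Ma} address the two together, and their loops also violate charged lepton flavor. A Tera-$Z$ factory is expected to reach $\BR(Z\to\mu\tau)\simeq7\times10^{-10}$~\cite{Allwicher}, so it is natural to ask whether this decay could be the first sign of such a model.

Chiang, Okada and Senaha~\cite{COS} proposed a model with vector-like lepton doublets, Majorana singlets and an inert singlet scalar. They reported $\BR(Z\to\mu\tau)\simeq10^{-7}$--$10^{-6}$ together with $\BR(\tau\to\mu\gamma)\lesssim10^{-11}$. General arguments work against this hierarchy, because a $\tau\mu Z$ vertex also mediates $\tau$ decays~\cite{NPZ,DV}. In the SM effective field theory, Calibbi, Marcano and Roy~\cite{CMR} found $\BR(Z\to\mu\tau)<4.3\times10^{-8}$ for a single Higgs-current operator, and far stronger limits for dipoles. A recent review quotes ${\cal O}(10^{-7})$ as the level left open by $\tau$ data~\cite{Review}. Allwicher {\it et al.}~\cite{Allwicher} concluded, from single operators and selected pairs, that $\tau$ decays will remain the more sensitive probe at FCC-ee. Del\'epine and Vissani~\cite{DV} had noted that a momentum-suppressed vertex, in their case a $Z$ dipole, weakens the indirect bounds, and left the construction of a model as a challenge.

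Here we give a model that evades these bounds. Its flavor-changing vertex is proportional to $q^2$ and couples to the $Z$ boson but not to the photon. Two more scalar multiplets than in Ref.~\cite{COS} suffice. At one loop, $\tau\to\mu\gamma$ and $\tau\to\mu\pi^0$ vanish, and $\tau\to\mu\rho$ and $\tau\to\mu\ell^+\ell^-$ fall about seven orders of magnitude below their usual correlation with $Z\to\mu\tau$. The box correction to the $\tau\to\mu\nu\bar\nu$ amplitude cancels as well, which keeps lepton universality intact. We know of no earlier renormalizable model with these properties. We also show that an extension is needed: for the spectrum used in Ref.~\cite{COS}, the two quoted branching ratios are incompatible with each other.

The fields themselves are familiar~\cite{RZY,deJesus}. The exchange symmetry we use is modeled on the left-right parity of Agashe {\it et al.}~\cite{ACDP}. A $Z_4$ symmetry that forbids flavor-violating $\tau$ decays appears in Ref.~\cite{ATT}, but there it is a symmetry of the weak interactions too and forbids $Z\to\mu\tau$. Accidental symmetries that suppress dipoles while leaving $Z$-mediated lepton decays are studied in Ref.~\cite{DiLecce}.

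We define the model and derive its one-loop amplitudes in Sec.~\ref{sec:model}. In Sec.~\ref{sec:NA} we confront the original and extended models with data and quantify the required tuning. Sec.~\ref{sec:summary} collects the results and their limitations.

\section{Model setup}\label{sec:model}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c||c|c|c|c|}\hline
&\multicolumn{4}{c||}{Fermions}&\multicolumn{4}{c|}{Scalars}\\\hline
&~$L_L$~&~$e_R$~&~$L'$~&~$N_R$~&~$\Phi$~&~$S^0$~&~$T$~&~$S^-$~\\\hline
$SU(2)_L$&$\bm2$&$\bm1$&$\bm2$&$\bm1$&$\bm2$&$\bm1$&$\bm3$&$\bm1$\\\hline
$U(1)_Y$&$-1/2$&$-1$&$-1/2$&$0$&$1/2$&$0$&$0$&$-1$\\\hline
$Z_2$&$+$&$+$&$-$&$-$&$+$&$-$&$-$&$-$\\\hline
\end{tabular}
\caption{Charges of the colorless fields. The scalars $S^0$ and $T$ are real. The last two columns are the additions to Ref.~\cite{COS}.}
\label{tab:1}
\end{table}

The fields are listed in Table~\ref{tab:1}. One Dirac doublet $L'=(N',E')^T$ of mass $M$ has sizeable couplings to the second and third lepton families:
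\begin{align}
-{\cal L}_Y=\sum_{i=\mu,\tau}\bar L_i\Big[\big(a_i\,\bm\sigma\!\cdot\!\bm T+ib^0_iS^0\big)L'_R+\sqrt2\,b_i\,S^-\,i\sigma_2(L'_L)^c\Big]+{\rm h.c.}
\label{eq:yuk}
\end{align}
The coefficients are real, so these terms conserve CP. They also conserve electron number and total lepton number.

We give $T$, $S^0$ and $S^\pm$ a common mass $m$. We set their couplings to the Higgs sector and to $e_R$ to zero. Their self-couplings do not enter the one-loop amplitudes below. The \emph{symmetric point} is
\begin{align}
a_i=f_i,\qquad b_i=b_i^0=\eta_if_i,\qquad \eta_\mu=+1,\quad\eta_\tau=-1,
\label{eq:sym}
\end{align}
and we write $p\equiv f_\mu f_\tau$. One may take $n$ identical copies of $(L',T,S^0,S^-)$, each coupled separately through Eq.~\eqref{eq:yuk}. This multiplies every one-loop amplitude by $n$. The mechanism already works for $n=1$.

\subsection{Tau Parity}

Define $\phi=(T^0+iS^0)/\sqrt2$, $\phi_\mu=\phi$ and $\phi_\tau=\phi^*$. At the symmetric point,
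\begin{align}
-{\cal L}_Y=\sqrt2\sum_if_i\Big[&\bar\ell_iP_R\big(T^-N'-\eta_iS^-N'^c-\phi_i^*E'\big)\nonumber\\
&+\bar\nu_iP_R\big(T^+E'+\eta_iS^-E'^c+\phi_iN'\big)\Big]+{\rm h.c.}
\label{eq:comp}
\end{align}
Consider the transformation
\begin{align}
{\cal P}:\quad \tau\to-\tau,\quad T^-\leftrightarrow S^-,\quad N'\to-N'^c,\quad \phi\to i\phi,\quad E'\to iE'.
\label{eq:P}
\end{align}
The combination $T^-N'-S^-N'^c-\phi^*E'$, which couples to the muon, is even. The combination $T^-N'+S^-N'^c-\phi E'$, which couples to the tau, is odd. The first line of Eq.~\eqref{eq:comp} is therefore invariant. So are the mass terms and the photon couplings.

It follows that \emph{a loop of $Z_2$-odd fields whose legs are charged leptons and photons vanishes, for arbitrary momenta, if the number of $\tau$ legs is odd.} This covers the $\tau\mu$ self-energy, the $\tau\mu\gamma$ vertex and the $\tau\to3\mu$ boxes.

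The weak interactions break ${\cal P}$, since it exchanges states of different weak isospin. The neutrino couplings in Eq.~\eqref{eq:comp} break it too, but they do not contribute to neutrinoless $\tau$ decays at one loop.

\subsection{Neutrino Mass and Dark Matter}

We take these two sectors from Ref.~\cite{COS} and need only check that they leave the mechanism undisturbed. Two heavier doublets $L'_{2,3}$ couple through $y_{ia}\bar L_iL'_{aR}S^0$ and $g_a\bar L'_{aL}N_{aR}\tilde\Phi$. For singlet masses $M_{N_a}\gg M_a$, the field $N'_{aL}$ acquires a Majorana mass $g_a^2v^2/(2M_{N_a})$. One insertion of it in the $S^0$ loop gives, up to an overall sign,
\begin{align}
(m_\nu)_{ij}=\sum_{a=2,3}y_{ia}y_{ja}\Lambda_a,\qquad
\Lambda_a=\frac{g_a^2v^2}{32\pi^2M_{N_a}}\,\frac{1-x_a+x_a\ln x_a}{(1-x_a)^2},\qquad x_a=\frac{m^2}{M_a^2}.
\end{align}
The choice $y_{ia}=(U^*_{\rm PMNS})_{ia}\sqrt{m_{\nu_a}/\Lambda_a}$~\cite{CI} reproduces the oscillation data with $m_{\nu_1}=0$. For $g_a=0.1$, $M_a=1$~TeV, $M_{N_a}=10$~TeV and $m=250$~GeV, one needs $|y|^2\lesssim3\times10^{-7}$. This gives $\BR(\mu\to e\gamma)<10^{-19}$, and we neglect $y$ from here on.

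The DM candidate is the lightest singlet $N_1$. As in Ref.~\cite{COS}, it annihilates through a $Z_2$-even singlet that mixes with the Higgs boson. Its couplings do not appear in any amplitude below, and we do not repeat the relic density analysis. A coupling $g_1\sim10^{-10}$ of the light doublet to $N_1$ lets $N'$ decay before nucleosynthesis but outside a detector.

\subsection{One-Loop Form Factors}

Take a coupling $y_i\bar\ell_iP_RFX$, where the fermion $F$ has mass $M$ and the scalar $X$ has mass $m$. Let a vector boson couple to them with charges $q_F$ and $q_X$, whose sum is the lepton charge. For massless external leptons, the two triangle graphs add $y_iy_j^*(q_FV_F+q_XV_X)/(16\pi^2)$ to the coefficient of $\bar\ell_i\gamma^\mu P_L\ell_j$, where
\begin{align}
V_F(s)&=\int_0^1u\,du\int_0^1dz\left[\frac1{\bar\epsilon}-1-\ln(\Delta-u^2\xi s)+\frac{M^2+u^2\xi s}{\Delta-u^2\xi s}\right],\nonumber\\
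V_X(s)&=\int_0^1u\,du\int_0^1dz\left[\frac1{\bar\epsilon}-\ln(\tilde\Delta-u^2\xi s)\right].
\end{align}
Here $s=q^2$, $\xi=z(1-z)$, $\Delta=uM^2+(1-u)m^2$ and $\tilde\Delta(u)=\Delta(1-u)$.

Since $M^2-\Delta=(1-u)\,d\Delta/du$, an integration by parts gives $V_F(0)=V_X(0)$. This constant is cancelled by the wave-function renormalization, leaving $\Phi_{F,X}(s)=V_{F,X}(s)-V_{F,X}(0)$. Expanding in $s$ and using the same identity again, we find
\begin{align}
\Phi_F(s)=\sum_{k\ge1}\frac{B_ks^k}{k}\int_0^1du\,\frac{u^{2k}(2k+1-u)}{\Delta^k},\qquad
\Phi_X(s)=\sum_{k\ge1}\frac{B_ks^k}{k}\int_0^1du\,\frac{u^{2k+1}}{\tilde\Delta^k},
\label{eq:series}
\end{align}
with $B_k=\int_0^1\xi^kdz=(k!)^2/(2k+1)!$. The series converge for $s<4M^2$ and $s<4m^2$, respectively. At $m=M$ the slopes are $1/(8M^2)$ and $1/(24M^2)$, in agreement with Ref.~\cite{Hisano}.

The photon dipole amplitude~\cite{Hisano} is ${\cal A}_{ij}=y_iy_j^*h_F/(32\pi^2)$ for a charged fermion and ${\cal A}_{ij}=-y_iy_j^*h_X/(32\pi^2)$ for a charged scalar, where
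\begin{align}
h_F=\int_0^1du\,\frac{u^2(1-u)}{\Delta},\qquad h_X=\int_0^1du\,\frac{u(1-u)^2}{\Delta}.
\end{align}
Both functions equal $1/(12M^2)$ at $m=M$. The observables are
\begin{align}
\BR(\tau\to\mu\gamma)=0.174\,\frac{48\pi^3\alpha_{\rm em}}{G_F^2}|{\cal A}_{\mu\tau}|^2,\qquad \Delta a_\mu=2m_\mu^2{\cal A}_{\mu\mu}.
\label{eq:dip}
\end{align}

For the boxes we use the standard results for chiral couplings~\cite{Arnan,TV}. At zero external momenta, a direct box gives $-I_1/(128\pi^2)$ times the product of the couplings, and a crossed box gives the opposite. A box with two mass insertions gives $+I_2/(128\pi^2)$. The integrals are
\begin{align}
\{I_1,\,I_2\}=\int_0^\infty dk^2\,\frac{\{k^4,\ 2M^2k^2\}}{(k^2+M^2)^2(k^2+m^2)^2},
\end{align}
and both equal $1/(3M^2)$ at $m=M$. For the general couplings of Eq.~\eqref{eq:yuk}, the charged leptons have
\begin{align}
{\cal L}_{\rm box}=-\frac{n}{128\pi^2}\Big[&I_1\big(4a_ja_ia_la_k+4b_jb_ib_lb_k+J_{ji}J_{lk}\big)-8I_2\,d_{jl}d_{ik}\Big]\nonumber\\
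&\times(\bar\ell_j\gamma^\mu P_L\ell_i)(\bar\ell_l\gamma_\mu P_L\ell_k),
\label{eq:box}
\end{align}
where $J_{ij}=a_ib^0_j+b^0_ia_j$ and $d_{ij}=(a_ib_j+b_ia_j)/2$. The four terms come from the scalar pairs $T^\pm T^\pm$, $S^\pm S^\pm$, $T^0S^0$ and $T^\pm S^\pm$, in that order. For $T^0T^0$ and $S^0S^0$ the direct and crossed graphs cancel.

\subsection{Flavor-Changing Leptonic $Z$ Boson Decays}

Write the vertex as $(g/c_W)\,\delta g\,Z_\alpha\bar\mu\gamma^\alpha P_L\tau$. Summing over the two charge assignments,
\begin{align}
\BR(Z\to\mu\tau)=\frac{\sqrt2\,G_Fm_Z^3}{3\pi\Gamma_Z}|\delta g|^2=0.532\,|\delta g|^2.
\label{eq:BRZ}
\end{align}
The $Z$ boson couples to $T_3-s_W^2Q$. The $Q$ part vanishes by tau parity. For the $T_3$ part there are three loops:
\begin{itemize}
\item $(N',T^-)$ has $y_\mu y_\tau^*=2p$ and $(q_F,q_X)=(\tfrac12,-1)$.
\item $(N'^c,S^-)$ has $y_\mu y_\tau^*=-2p$ and $(q_F,q_X)=(-\tfrac12,0)$.
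\item $(E',\phi)$ does not contribute, because both of its vertices contain $\phi^*$.
\end{itemize}
Their sum is
\begin{align}
\delta g=\frac{n\,f_\mu f_\tau}{8\pi^2}\,K(m_Z^2),\qquad K(s)=\Phi_F(s)-\Phi_X(s).
\label{eq:main}
\end{align}
From Eq.~\eqref{eq:series},
\begin{align}
K'(0)=\frac16\int_0^1du\,\frac{3u-1}{\Delta}.
\label{eq:slope}
\end{align}
This is positive for all $m\ge M$, since $1/\Delta$ is then nondecreasing in $u$. For $m=M$ the series can be summed:
\begin{align}
K(m_Z^2)=\sum_{k\ge1}\frac{B_k}{k+1}\Big(\frac{m_Z^2}{M^2}\Big)^k=\left(\frac{2M}{m_Z}\arcsin\frac{m_Z}{2M}\right)^2-1\simeq\frac{m_Z^2}{12M^2}.
\label{eq:K}
\end{align}

\subsection{Flavor-Violating Tau Decays}

Quarks and electrons have no Yukawa couplings to the fields in the loop. The one-loop graphs for $\tau\to\mu\gamma$, $\tau\to\mu\ell^+\ell^-$ and $\tau\to\mu q\bar q$ are thus self-energy insertions, photon penguins, boxes with four charged leptons, and $Z$ penguins. The first three classes vanish by tau parity. In particular,
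\begin{align}
\BR(\tau\to\mu\gamma)=0.
\end{align}

Now consider the $Z$ penguin, keeping the lepton masses. The counting that led to Eq.~\eqref{eq:main} holds for arbitrary momenta. The vertex is therefore proportional to $\Gamma_F^\alpha-\Gamma_X^\alpha$, the difference of the two triangle graphs with unit charge. Each graph obeys the Ward identity with the same self-energy, so that
\begin{align}
q_\alpha\big(\Gamma_F^\alpha-\Gamma_X^\alpha\big)=0.
\label{eq:ward}
\end{align}
The matrix element of a quark current between the vacuum and a pseudoscalar meson is proportional to $q_\alpha$. Hence
\begin{align}
\BR(\tau\to\mu\pi^0)=\BR(\tau\to\mu\eta^{(\prime)})=0.
\end{align}

The vertex is analytic at small momenta, and differentiating Eq.~\eqref{eq:ward} shows that it vanishes at $q=0$. Chirality allows only even powers of the external momenta. In a $\tau$ decay the vertex is thus of order $np\,m_\tau^2/(16\pi^2M^2)$ for $m\sim M$, which is smaller than $\delta g$ by $m_\tau^2/m_Z^2$. A constant vertex would give $\tau$ branching ratios comparable to $\BR(Z\to\mu\tau)$~\cite{CMR}. Here we have instead
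\begin{align}
\BR(\tau\to\mu\ell^+\ell^-),\ \BR(\tau\to\mu\rho)={\cal O}\!\left(\frac{m_\tau^4}{m_Z^4}\right)\BR(Z\to\mu\tau),\qquad \frac{m_\tau^4}{m_Z^4}=1.4\times10^{-7}.
\label{eq:resid}
\end{align}

In effective field theory the loop generates $(\bar L_\mu\gamma^\alpha\sigma^aL_\tau)D^\beta W^a_{\alpha\beta}$ and $(\bar L_\mu\gamma^\alpha L_\tau)\partial^\beta B_{\alpha\beta}$, in the combination that contains no $\tau\mu\gamma$ term. The equations of motion turn it into Higgs-current operators plus four-fermion operators involving every SM fermion. Fits with one or two operators in the usual basis do not include this direction.

\subsection{Muon Anomalous Magnetic Moment and Lepton Universality}

In flavor-diagonal amplitudes each of the three loops has $|y_i|^2=2f_i^2$. This gives
\begin{align}
\Delta a_\mu=\frac{nf_\mu^2m_\mu^2}{8\pi^2}(h_F-2h_X)\ \xrightarrow{\ m=M\ }\ -\frac{nf_\mu^2m_\mu^2}{96\pi^2M^2}.
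\end{align}
For either $\ell_{iL}$ or $\nu_i$, the $Z$ charges of the three fermions add up to that of the external lepton, and those of the scalars add up to twice that. Both $Z$ couplings are therefore multiplied by $1+\delta_i$, where
\begin{align}
\delta_i=\frac{nf_i^2}{8\pi^2}\big[\Phi_F(m_Z^2)+2\Phi_X(m_Z^2)\big].
\end{align}

The decay $\tau\to\mu\nu\bar\nu$ needs more care. A box that interfered with the SM amplitude would be of relative size $\sim p^2/(G_FM^2\,96\pi^2)$. That is of order a percent for the couplings of interest, and would be excluded. The $W$ vertex is uncorrected at $q^2=0$ by the $SU(2)_L$ Ward identity, so only boxes matter.

The interfering operator is $(\bar\mu\gamma^\alpha P_L\tau)(\bar\nu_\tau\gamma_\alpha P_L\nu_\mu)$. By Eq.~\eqref{eq:comp}, the neutral scalar at each of its four vertices is $\phi^*$, so no $\phi$ propagator can occur. Only two graphs remain, both with $N'$ on the charged-lepton line and $E'$ on the neutrino line.
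\begin{itemize}
\item In the $S^\pm$ graph both outgoing leptons couple to $S^-$. This box is direct.
\item In the $T^\pm$ graph they couple to $T^-$ and $T^+$. This box is crossed.
\end{itemize}
Both graphs have the coupling factor $4p^2$ and the same masses. \emph{They cancel}, for any $m/M$.

The other neutrino flavors follow from $SU(2)_L$. The operators with flavors $(\bar\mu\tau)(\bar\mu\mu)$ and $(\bar\mu\tau)(\bar\tau\tau)$ contain two identical doublets. Each has a single isospin structure, which vanishes together with its charged component.

This leaves $C(\bar L_\mu\gamma^\alpha L_\tau)^2$, for which Eq.~\eqref{eq:box} gives $C=-np^2(I_1+I_2)/(16\pi^2)$. It contains $2C(\bar\mu\gamma^\alpha P_L\tau)(\bar\nu_\mu\gamma_\alpha P_L\nu_\tau)$, which adds incoherently to the SM rate. The measured ratio of couplings becomes
\begin{align}
\frac{g_\mu}{g_e}\simeq1+\frac{r^2}{2},\qquad r=\frac{np^2(I_1+I_2)}{16\sqrt2\,\pi^2G_F}.
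\label{eq:univ}
\end{align}
Two-loop interference terms are formally of the same order and are not included.

\section{Numerical analysis}\label{sec:NA}

Every number in this section is evaluated directly from the formulas above. We use the following data:
\begin{itemize}
\item $\BR(\tau\to\mu\gamma)<4.2\times10^{-8}$, $\BR(\tau\to\mu\rho)<1.7\times10^{-8}$ and $\BR(\tau\to3\mu)<1.9\times10^{-8}$~\cite{Belle};
\item $g_L^\mu=-0.2689(11)$ and $g_L^\tau=-0.26930(58)$, against the SM value $g_L=-0.2692$~\cite{LEP}, and $N_\nu=2.9963(74)$~\cite{JJ};
\item $g_\mu/g_e=1.0002(11)$~\cite{HFLAV} and $\Delta a_\mu=(3.8\pm6.3)\times10^{-10}$~\cite{WP}.
\end{itemize}

{\it Original Model}:
In Ref.~\cite{COS} the charged leptons couple only to doublet fermions and neutral singlet scalars. Then $(q_F,q_X)=(g_L,0)$, and the $Z$ vertex is proportional to the photon form factor:
\begin{align}
\delta g=g_LG_{\mu\tau},\qquad G_{ij}=\frac1{16\pi^2}\sum y_iy_j^*\,\Phi_F(m_Z^2).
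\end{align}
The sum runs over pairs of mass eigenstates. The function $\Phi_F$ equals the combination $F_2+F_3$ of Ref.~\cite{COS}. By Eq.~\eqref{eq:series} it is ${\cal O}(m_Z^2/M^2)$, so it decouples and does not grow logarithmically as stated there.

The fermionic DM analysis of Ref.~\cite{COS} takes all doublets and inert scalars to be degenerate, with $M\ge200$~GeV. The couplings then cancel between Eqs.~\eqref{eq:dip} and \eqref{eq:BRZ}. With $2\Phi_F/h_F\simeq3m_Z^2$ we obtain
\begin{align}
\frac{\BR(Z\to\mu\tau)}{\BR(\tau\to\mu\gamma)}\simeq(1.7\text{--}1.8)\times10^{-3}.
\end{align}
A value $\BR(\tau\to\mu\gamma)\lesssim10^{-11}$ therefore implies $\BR(Z\to\mu\tau)\lesssim2\times10^{-14}$.

A nondegenerate spectrum cannot restore the quoted range either. Let $c_k$ be the coefficient of $s^k$ in $\Phi_F$. The inequalities $2k+1-u\le k(3-u)$ and $u^2/\Delta\le1/M^2$ give $0<c_k\le6B_kc_1/M^{2k-2}$. Also $6B_2=1/5$ and $B_{k+1}<B_k/4$. If all doublets are heavier than $M_0$, then for any scalar mass
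\begin{align}
1\le\frac{\Phi_F(m_Z^2)}{c_1m_Z^2}\le\rho\equiv1+\frac{t}{5(1-t/4)},\qquad t=\frac{m_Z^2}{M_0^2}.
\end{align}
With $\kappa=(\rho-1)/(\rho+1)$, this reads $|\Phi_F-(1+\kappa)c_1m_Z^2|\le\kappa\Phi_F$. Define the charge-radius matrix $R_{ij}=\sum y_iy_j^*c_1m_Z^2/(16\pi^2)$. The Cauchy--Schwarz inequality gives
\begin{align}
|G_{\mu\tau}|\le(1+\kappa)|R_{\mu\tau}|+\kappa\sqrt{G_{\mu\mu}G_{\tau\tau}}.
\label{eq:CS}
\end{align}

Both terms are bounded by data. Isospin relates $\tau\to\mu\rho$ to $\tau\to\nu\rho$, whose branching ratio is $0.25$:
\begin{align}
\BR(\tau\to\mu\rho)\simeq0.25\left|\frac{e^2R_{\mu\tau}}{2G_FV_{ud}m_Z^2}\right|^2.
\label{eq:rho}
\end{align}
The dipole alone contributes about $3\times10^{-3}\,\BR(\tau\to\mu\gamma)$ to this mode~\cite{BRossi}. Its interference can relax the amplitude limit by at most $9\%$, so $|R_{\mu\tau}|<5.7\times10^{-4}$. The $G_{ii}$ are the relative shifts of $g_L^{\mu,\tau}$. If no other correction compensates them, the $2\sigma$ limits give $\sqrt{G_{\mu\mu}G_{\tau\tau}}<7\times10^{-3}$.

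For $M_0=100$ and $200$~GeV one has $\kappa=0.095$ and $0.022$. Eq.~\eqref{eq:CS} then yields
\begin{align}
\BR(Z\to\mu\tau)<7\times10^{-8}\quad(M_0=100~{\rm GeV}),\qquad <3\times10^{-8}\quad(M_0=200~{\rm GeV}).
\end{align}
These limits hold for any number of fields and any cancellation among their couplings.

{\it Extended Model}:
Table~\ref{tab:2} gives three points with $m=M$. In practice the scalars should be slightly heavier than the doublet, so that they decay to it and a soft lepton. This hardly changes $\delta g$, because Eq.~\eqref{eq:slope} is stationary in $m$ at $m=M$.

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c||c||c|c|c|c|}\hline
&$n$&$M$ [GeV]&$f_\mu$&$f_\tau$&$\BR(Z\to\mu\tau)$&$10^{10}\Delta a_\mu$&$10^3\delta_\mu$&$10^3\delta_\tau$&$10^3(g_\mu/g_e-1)$\\\hline
A&1&250&0.7&1.4&$1.0\times10^{-8}$&$-0.9$&0.2&0.7&0.01\\\hline
B&1&250&1.6&1.9&$1.0\times10^{-7}$&$-4.8$&0.9&1.3&0.7\\\hline
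C&3&300&1.3&1.9&$2.8\times10^{-7}$&$-6.6$&1.2&2.7&1.4\\\hline
\end{tabular}
\caption{One-loop predictions at the symmetric point. In each case $\BR(\tau\to\mu\gamma)=0$, and the other flavor-violating $\tau$ decays vanish or obey Eq.~\eqref{eq:resid}.}
\label{tab:2}
\end{table}

All the flavor-conserving observables, including $N_\nu-3\simeq2(\delta_\mu+\delta_\tau)$, lie within $2\sigma$ of their measured values. The largest deviation is $1.7\sigma$, in $\Delta a_\mu$ at point C. Points B and C exceed the single-operator bound of Ref.~\cite{CMR}. Their one-loop $\tau$ branching ratios, of order $10^{-14}$, are far below the best FCC-ee projection of $2.4\times10^{-11}$~\cite{Allwicher}.

The rate cannot be raised much further at these masses. For $m=M$, Eqs.~\eqref{eq:main} and \eqref{eq:univ} give the $2\sigma$ ceiling
\begin{align}
\BR(Z\to\mu\tau)\lesssim1.8\times10^{-7}\,n\left(\frac{250~{\rm GeV}}{M}\right)^2.
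\end{align}

At the LHC the doublet resembles a pure higgsino. We have chosen $M$ above the corresponding disappearing-track limit of about $225$~GeV (see Ref.~\cite{CKK}). The scalars, and the extra copies at point C, add to the production rate. We have not recast the searches to include them.

{\it Departures from the Symmetric Point}:
Since ${\cal P}$ is not a symmetry of the full theory, higher orders disturb Eq.~\eqref{eq:sym} and the mass degeneracy. To see how much this matters, set $b_i=\eta_if_i(1+\gamma_i)$ and $b^0_\tau=-f_\tau(1+\gamma_0)$. The flavor-changing weights of the $E'$ and $N'$ loops become $-p\gamma_0$ and $-2p(\gamma_\mu+\gamma_\tau)$ at first order. The dipole, the charge radius and the coefficient of $(\bar\mu\gamma^\alpha P_L\tau)(\bar\mu\gamma_\alpha P_L\mu)$ are then
\begin{align}
{\cal A}_{\mu\tau}&=-\frac{np}{32\pi^2}\big[\gamma_0h_F-2(\gamma_\mu+\gamma_\tau)h_X\big],\nonumber\\
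R_{\mu\tau}&=-\frac{np\,m_Z^2}{16\pi^2}\big[\gamma_0\Phi_F'(0)+2(\gamma_\mu+\gamma_\tau)\Phi_X'(0)\big],\nonumber\\
C_{3\mu}&=\frac{np\,f_\mu^2}{16\pi^2}\big[(3\gamma_\mu+\gamma_\tau+\tfrac12\gamma_0)I_1+(\gamma_\mu-\gamma_\tau)I_2\big].
\label{eq:lin}
\end{align}

This linear map is invertible for all masses. All six loop functions are positive, so the first two entries vanish only if $\gamma_0=\gamma_\mu+\gamma_\tau=0$. The third is then proportional to $\gamma_\mu(I_1+I_2)$. The three coefficients are real by CP. Higher-order contributions to them can therefore be cancelled order by order by shifting $(\gamma_0,\gamma_\mu,\gamma_\tau)$. Other structures, such as a $Z$ vertex at $q^2=0$, require electroweak symmetry breaking to enter the loop and appear only at two loops. We have not computed them.

Take $m=M\gg m_Z/2$ and each coefficient in turn, with $\BR(\tau\to3\mu)\simeq0.174\,|C_{3\mu}|^2/(4G_F^2)$. Then
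\begin{align}
\BR(\tau\to\mu\gamma)&\simeq24\,\big[\gamma_0-2(\gamma_\mu+\gamma_\tau)\big]^2\,\BR(Z\to\mu\tau),\nonumber\\
\BR(\tau\to\mu\rho)&\simeq7\times10^{-3}\big[3\gamma_0+2(\gamma_\mu+\gamma_\tau)\big]^2\,\BR(Z\to\mu\tau),\nonumber\\
\BR(\tau\to3\mu)&\simeq35f_\mu^4\,\big[4\gamma_\mu+\tfrac12\gamma_0\big]^2\,\BR(Z\to\mu\tau).
\end{align}
For points A, B and C, present limits require the first bracket to be below $0.4$, $0.13$ and $0.08$. They require the third to be below $0.5$, $0.03$ and $0.03$. The second gives no useful constraint.

For comparison, the loop-counting parameter $4(f_\mu^2+f_\tau^2)/(16\pi^2)$ is $0.06$, $0.16$ and $0.13$. Point A thus needs little adjustment, while B and C need $\gamma_\mu$ fixed to about one percent. Keeping $\tau\to3\mu$ below the FCC-ee reach is more demanding: at point A the third bracket must be below $0.02$. The same parameter indicates the size of the corrections to Table~\ref{tab:2}. We expect B and C to need an ultraviolet completion not far above the TeV scale.

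\section{Summary}\label{sec:summary}

We have shown that $Z\to\mu\tau$ can be separated from flavor-violating $\tau$ decays in a renormalizable model. A vector-like doublet and three inert scalar multiplets realize a tau parity that is respected by the photon and broken by the $Z$ boson. At one loop, $\tau\to\mu\gamma$ and $\tau\to\mu\pi^0$ vanish, the remaining modes are suppressed by $m_\tau^4/m_Z^4$, and the SM amplitude for $\tau\to\mu\nu\bar\nu$ is uncorrected. The $Z$ amplitude is given in closed form by Eqs.~\eqref{eq:main} and \eqref{eq:K}. It yields $\BR(Z\to\mu\tau)=(1$--$3)\times10^{-7}$ at points that agree with precision data.

The model of Ref.~\cite{COS} cannot do this. Its degenerate spectrum fixes $\BR(Z\to\mu\tau)\simeq2\times10^{-3}\,\BR(\tau\to\mu\gamma)$, and no spectrum with doublets above $100$~GeV reaches $10^{-7}$ under the conditions stated in Sec.~\ref{sec:NA}.

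The construction has limits. The symmetric point is a choice of parameters that has to be maintained at higher orders, and a two-loop calculation and an LHC recast remain to be done. We do not reach $10^{-6}$ with doublets above the LHC higgsino limit. The shift in the muon $g-2$ is small and negative, in line with present data, and would not account for the earlier anomaly. Within these limits, null results in $\tau$ decays do not rule out a large $Z\to\mu\tau$ signal at a Tera-$Z$ factory. Such a signal would point to electroweak states of a few hundred GeV.

\end{document}
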